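\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Hilb}{{\rm Hilb}}
\newcommand{\pH}{{}^0{\rm Hilb}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\ini}{{\rm in}}
\newcommand{\st}{{\rm st}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Punctual noncommutative Hilbert schemes of quivers]{Punctual noncommutative Hilbert schemes of quivers and a conjecture of Reineke}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract} We construct affine pavings of the punctual noncommutative Hilbert schemes of an arbitrary quiver. Their irreducible components all admit small resolutions if and only if every vertex on an oriented cycle carries at least two loops, and one loop suffices for a product formula for their intersection cohomology. For ideals of codimension $d$ in $m$ variables, we prove that Reineke's conjecture on compatible pavings holds if and only if $m=1$ or $d\leq 3$.
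\end{abstract}
\maketitle
\parindent0pt

\section{Introduction}\label{intro}

The noncommutative Hilbert scheme $\Hilb_{d,n}(Q)$ of a quiver $Q$ parametrizes representations of dimension vector $d$ together with a system of generators, $n_i$ of them at the vertex $i$. It is smooth, it has an affine paving indexed by forests \cite{R05,ER}, and it has a projective Hilbert-Chow map to the moduli space of semisimple representations. The fibre $\pH_{d,n}(Q)$ over zero is the punctual noncommutative Hilbert scheme. Every other fibre is the punctual Hilbert scheme of another quiver \cite{ER}, so quivers with several vertices occur even in the study of free algebras.\\[1ex]
For the $m$-loop quiver and $n=1$, one obtains the variety $\pH^{(m)}(\CC^d)$ of left ideals of codimension $d$ in $\CC\langle\langle x_1,\ldots,x_m\rangle\rangle$. Reineke \cite{R25} shows that it has an affine paving and a small resolution
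$$\pi:Z^{(m)}(\CC^d)\rightarrow\pH^{(m)}(\CC^d),$$
and computes its motive and its intersection cohomology. He conjectures the following refinement \cite[Section 8]{R25}. The target should have an affine paving indexed by the $m$-ary trees $T$ with $d$ nodes, and the source one indexed by the pairs $(T,f)$, for $f$ a numbering of the nodes of $T$ increasing along branches. The map $\pi$ should send cells to cells, and the fibre over any point of the cell $T$ should be paved by its intersections with the cells $(T,f)$, with one piece for each $f$.\\[1ex]
We determine the quivers to which the theorem on small resolutions extends, and the pairs $(m,d)$ for which the conjecture holds. After fixing notation in Section \ref{recoll}, we show in Section \ref{resolution} that the relevant varieties of flags are iterated Grassmann bundles. In Section \ref{paving} we pave them and the punctual Hilbert schemes simultaneously, using initial terms. Section \ref{components} describes irreducible components, and Section \ref{small} treats smallness and intersection cohomology. The conjecture is decided in Section \ref{fibres}: for $m\geq 2$ and $d\geq 4$, the motive of the locus where the fibre of $\pi$ is a projective line has a negative coefficient.\\[1ex]
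Several ingredients have precedents. For free algebras, the components of the Hilbert-Chow fibres and their dimensions were studied by Le Bruyn and Seelinger \cite{LS}. Motives of quiver nullcones are computed in \cite{GR}. Our cells are close to the skeleton charts of \cite{BHT}, where the irreducibility of the strata of fixed radical layering is also proved, and to the cells of $\Hilb_{d,n}(Q)$ in \cite{ER,FM}. A general approach to components via filtrations is given in \cite{GH}. The dimension estimate of Section \ref{small} follows the method of \cite{R25}, which for quivers with loops goes back to Lusztig \cite{Lu} (see also \cite{Bo}), and the partial resolutions used there are modelled on \cite{BM}.\\[1ex]
We now state the results. Loops count as oriented cycles, and $[r]_q=(q^r-1)/(q-1)$.

\begin{theorem}\label{main1} Let $Q$ be a finite quiver.
\begin{enumerate}
\item Every $\pH_{d,n}(Q)$ has an affine paving, and its motive is given by Corollary \ref{motive}. Each of its irreducible components is resolved by an iterated Grassmann bundle.
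\item If every vertex on an oriented cycle carries a loop, the irreducible components are indexed by explicit classes of words, and their Poincar\'e polynomials in intersection cohomology are explicit products of Gaussian binomial coefficients (Theorems \ref{thmcomp} and \ref{thmih}).
\item The following are equivalent:
\begin{enumerate}
\item every vertex on an oriented cycle carries at least two loops;
\item for all $d$ and $n$, every irreducible component of $\pH_{d,n}(Q)$ admits a small resolution;
\item for all $d$ and $n$, every irreducible component of every fibre of the Hilbert-Chow map of $\Hilb_{d,n}(Q)$ admits a small resolution.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corfree} Let $Q$ be the $m$-loop quiver, $m\geq 2$, and let $n\geq 1$. Consider the Hilbert-Chow fibre over $\bigoplus_kS_k^{z_k}$, for pairwise non-isomorphic simple representations $S_k$ of dimensions $d_k$. It has an affine paving, and its irreducible components $C_w$ are indexed by the words $w=(k_1,\ldots,k_s)$ containing each $k$ exactly $z_k$ times. Each $C_w$ has a small resolution by an iterated projective bundle, and
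$$\sum_p\dim{\rm IH}^p(C_w,\QQ)q^{p/2}=\prod_{t=1}^s\big[d_{k_t}\big(n+(m-1)(d_{k_1}+\ldots+d_{k_{t-1}})\big)\big]_q.$$
\end{corollary}

The formula of \cite{R25} is the case of $n=1$ and a single one-dimensional $S_k$.

\begin{theorem}\label{main2} Let $m,d\geq 1$.
\begin{enumerate}
\item There are affine pavings of $\pH^{(m)}(\CC^d)$ by cells $S_T$, and of $Z^{(m)}(\CC^d)$ by cells $S_{(T,f)}$, such that $\pi^{-1}(S_T)=\bigcup_fS_{(T,f)}$.
\item Reineke's conjecture holds if and only if $m=1$ or $d\leq 3$. In all other cases, $\pH^{(m)}(\CC^d)$ has no affine paving along whose cells the total Betti number of the fibres of $\pi$ is constant.
\item If $m\geq 2$ and $d\geq 13$, or if $m\geq 3$ and $d\geq 7$, some fibre of $\pi$ has non-zero odd cohomology, and thus no affine paving at all.
\end{enumerate}
\end{theorem}

By the last part, the conjecture remains false if some of the intersections of fibres with cells are allowed to be empty.

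\section{Recollections on Hilbert schemes of quivers}\label{recoll}

Our reference for this section is \cite{ER}. Varieties are complex, fibres carry their reduced structure, and cohomology has rational coefficients. The motive of a variety is its class in $K_0({\rm Var}_\CC)$, and $\LL$ is the motive of the affine line.\\[1ex]
Let $Q$ have vertex set $I$ and $a_{ij}$ arrows from $i$ to $j$. We write $\epsilon_i$ for the coordinate vectors of $\mathbb{N}^I$, and
$$\langle d,e\rangle=\sum_id_ie_i-\sum_{i,j}a_{ij}d_ie_j.$$
Given $d,n\in\mathbb{N}^I$, choose spaces $V_i$ of dimension $d_i$ and put
$$R_d=\bigoplus_{\alpha:i\rightarrow j}\Hom(V_i,V_j),\quad F=\bigoplus_i\Hom(\CC^{n_i},V_i),\quad G=\prod_i{\rm GL}(V_i).$$
A point of $R_d\times F$ is stable if the images of the $\CC^{n_i}$ generate the representation. The stable locus is a Zariski locally trivial principal $G$-bundle over $\Hilb_{d,n}(Q)$, and the Hilbert-Chow map is the induced map to $R_d/\!/G$. Its zero fibre is
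$$\pH_{d,n}(Q)=(\cN_d\times F)_\st/G,$$
where $\cN_d\subset R_d$ is the cone of nilpotent representations.

\begin{theorem}\label{local}{\rm \cite[Section 4]{ER}} Let the $S_k$ be pairwise non-isomorphic simple representations of dimension vectors $d^k$. The Hilbert-Chow fibre over $\bigoplus_kS_k^{z_k}$ is isomorphic to $\pH_{z,n'}(Q')$, where $Q'$ has $\delta_{kl}-\langle d^k,d^l\rangle$ arrows from $k$ to $l$, and $n'_k=\sum_in_id^k_i$.
\end{theorem}

Let $\Omega$ be the disjoint union, over all $i$, of $n_i$ copies of the set of paths starting in $i$. Its paths of length zero are called roots. We write $t(\omega)$ for the terminal vertex of $\omega$, and $\omega\alpha$ for $\omega$ followed by an arrow $\alpha$. Let $P$ be the projective representation with basis $\Omega$, the arrows acting by $\omega\mapsto\omega\alpha$. For any representation $U$, put $JU=\sum_{\alpha:i\rightarrow j}U_i\alpha$.\\[1ex]
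We call a subrepresentation $U\subset P$ open if it contains some $J^NP$. Its codimension is the dimension vector of $P/U$. A stable point is a surjection from $P$ onto a representation, so passing to kernels identifies $\pH_{d,n}(Q)$ with the variety of open subrepresentations of codimension $d$. For any $N>\sum_id_i$, this is a closed subvariety of a product of Grassmannians of the spaces $(P/J^NP)_i$.

\section{Construction of resolutions}\label{resolution}

Define $c(d)\in\mathbb{Z}^I$ by
$$c_j(d)=n_j-d_j+\sum_ia_{ij}d_i.$$

\begin{lemma}\label{rank} For every subrepresentation $U\subset P$, the arrows induce isomorphisms $\bigoplus_{\alpha:i\rightarrow j}U_i\simeq(JU)_j$. If $U$ is open of codimension $d$, then $U/JU$ has dimension vector $c(d)$.
\end{lemma}

\begin{proof} A path of positive length is uniquely of the form $\omega\alpha$, which gives the first claim. Hence $(JP/JU)_j$ has dimension $\sum_ia_{ij}d_i$. Since $(P/JP)_j$ has dimension $n_j$ and $(P/U)_j$ has dimension $d_j$, the second claim follows.
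\end{proof}

A type is a sequence $e=(e^1,\ldots,e^s)$ of non-zero dimension vectors with sum $d$. We put $e^{<k}=e^1+\ldots+e^{k-1}$ and $e^{>k}=e^{k+1}+\ldots+e^s$.

\begin{definition} Let $Z_e$ be the projective variety of flags of subrepresentations
$$P=U_0\supset U_1\supset\ldots\supset U_s$$
such that $JU_{k-1}\subset U_k$ and $U_{k-1}/U_k$ has dimension vector $e^k$ for all $k$. The map $\pi_e:Z_e\rightarrow\pH_{d,n}(Q)$ sends a flag to $U_s$.
\end{definition}

For the $m$-loop quiver, $n=1$ and $e=(1,\ldots,1)$, such a flag amounts to a point $U$ together with a composition series of $P/U$. In this case $\pi_e$ is the resolution $\pi$ of \cite{R25}.

\begin{proposition}\label{tower} The variety $Z_e$ is non-empty if and only if $e^k\leq c(e^{<k})$ for all $k$. It is then an iterated Grassmann bundle, with motive
$$[Z_e]=\prod_{k=1}^s\prod_{j\in I}\gb{c_j(e^{<k})}{e^k_j}_\LL.$$
Every irreducible component of $\pH_{d,n}(Q)$ is resolved by some $\pi_e$.
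\end{proposition}

\begin{proof} By Lemma \ref{rank}, the spaces $(U_{k-1}/JU_{k-1})_j$ form vector bundles of ranks $c_j(e^{<k})$ on the variety of flags $U_0\supset\ldots\supset U_{k-1}$. The choice of $U_k$ is the choice of arbitrary subspaces of codimensions $e^k_j$ in them. This proves the first two claims.\\[1ex]
Every open $U$ has a radical flag $(U+J^kP)_k$. The radical flags in $Z_e$ form an open subset, since the inclusions $U_s+J^kP\subset U_k$ always hold, and $\pi_e$ is injective on this subset. The images of these subsets, for the finitely many types $e$, cover $\pH_{d,n}(Q)$. Each irreducible component is therefore the closure of one of them, and the corresponding $\pi_e$ is birational onto it.
\end{proof}

By the decomposition theorem, it follows that the components have no odd intersection cohomology, for any quiver.

\section{Construction of affine pavings}\label{paving}

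Choose total orders on the roots and on the arrows. We order $\Omega$ by length, and paths of equal length lexicographically, starting from the root. Then $\omega<\omega\alpha$, and $\omega<\omega'$ implies $\omega\alpha<\omega'\alpha$ whenever both are defined.\\[1ex]
A forest is a finite subset $T\subset\Omega$ closed under passing to initial subpaths. The dimension vector of a finite set of paths counts them by terminal vertex. The corona $\partial T$ consists of the paths outside $T$ all of whose proper initial subpaths lie in $T$. If $T$ has dimension vector $d$, then $\partial T$ has dimension vector $c(d)$, because $T\cup\partial T$ consists of the roots and the paths $\tau\alpha$ for $\tau\in T$. We put
$$D(T)=\{(\omega,\tau)\in\partial T\times T\, :\, t(\omega)=t(\tau),\ \omega<\tau\}.$$
For $0\not=u\in P_j$, let $\ini(u)$ be the \emph{smallest} path occurring in $u$. For an $I$-graded subspace $U$, let $\ini(U)$ be the set of all such initial paths of its elements, and put $T(U)=\Omega\setminus\ini(U)$. If $U$ is an open subrepresentation, Gaussian elimination in $P/J^NP$ shows that $T(U)$ is a basis of $P/U$, and that each $\omega\in\ini(U)$ is congruent modulo $U$ to a combination of paths $\tau>\omega$ in $T(U)$ with $t(\tau)=t(\omega)$. Moreover, $T(U)$ is a forest, since $\ini(u\alpha)=\ini(u)\alpha$.\\[1ex]
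A chain of type $e$ is a sequence of forests $T_*=(\emptyset=T_0\subset\ldots\subset T_s)$ such that $T_k\setminus T_{k-1}$ is a subset of $\partial T_{k-1}$ of dimension vector $e^k$. Define
$$S_T=\{U\, :\, T(U)=T\},\qquad S_{T_*}=\{U_*\in Z_e\, :\, T(U_k)=T_k\mbox{ for all }k\}.$$

\begin{theorem}\label{thmpaving} The $S_T$, for the forests $T$ of dimension vector $d$, form an affine paving of $\pH_{d,n}(Q)$, and $S_T\simeq\CC^{D(T)}$. The $S_{T_*}$, for the chains of type $e$, form an affine paving of $Z_e$, and
$$\pi_e^{-1}(S_T)=\bigcup_{T_*\, :\, T_s=T}S_{T_*}.$$
\end{theorem}

\begin{proof} These sets are intersections with Schubert cells of products of Grassmannians. They are thus locally closed, and can be ordered so that all initial unions are closed.\\[1ex]
Every $U\in S_T$ contains unique elements
$$g_\omega=\omega-\sum_{(\omega,\tau)\in D(T)}\lambda_{\omega,\tau}\tau\qquad(\omega\in\partial T),$$
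and their coefficients define a morphism $S_T\rightarrow\CC^{D(T)}$. Conversely, given $\lambda\in\CC^{D(T)}$, let $M$ be the space with basis $(b_\tau)_{\tau\in T}$. Put $b_\omega=\sum_\tau\lambda_{\omega,\tau}b_\tau$ for $\omega\in\partial T$, and let the arrows act by $b_\tau\alpha=b_{\tau\alpha}$ for $\tau\in T$. They strictly raise the order of basis elements, so $M$ is nilpotent. The map $\varphi:P\rightarrow M$ sending each root $\omega$ to $b_\omega$ satisfies $\varphi(\omega)=b_\omega$ on $T\cup\partial T$.\\[1ex]
We claim that, for $\omega\not\in T$, the vector $\varphi(\omega)$ is a combination of basis elements $b_\tau$ with $\tau>\omega$. This holds on $\partial T$ by definition. Otherwise $\omega=\omega'\alpha$ with $\omega'\not\in T$. By induction on the length, $\varphi(\omega)$ is a combination of vectors $b_{\tau\alpha}$ with $\tau>\omega'$, and these only involve basis elements indexed by paths $\geq\tau\alpha>\omega$. The claim gives $T(\ker\varphi)\subset T$, and equality follows by comparing dimensions. Thus $\lambda\mapsto\ker\varphi$ is an inverse morphism.\\[1ex]
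Now let $U\in S_T$. We have $\ini(JU)\supset\ini(U)\setminus\partial T$, and equality holds by Lemma \ref{rank}. Hence the $g_\omega$ form a basis of a complement of $JU$ in $U$, depending regularly on $U\in S_T$. A graded subspace between $JU$ and $U$ is uniquely of the form $U'=JU\oplus U''$, with $U''$ a graded subspace of this complement, and by dimension
$$\ini(U')=\ini(JU)\sqcup\ini(U'').$$
The initial path of $\sum_\omega\mu_\omega g_\omega$ is the least $\omega$ with $\mu_\omega\not=0$. Therefore $T\subset T(U')\subset T\cup\partial T$. Any prescribed value of $T(U')$ in this range defines a product of Schubert cells in the coordinates $\mu_\omega$, independent of $U$. By induction on $s$, the $S_{T_*}$ are affine spaces and exhaust $Z_e$. The formula for $\pi_e^{-1}(S_T)$ is then immediate.
\end{proof}

\begin{corollary}\label{motive} For a type $e$, put $\beta^1=n$ and $\beta^k_j=\sum_ia_{ij}e^{k-1}_i$ for $k\geq 2$. Summing over all types, we have
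$$[\pH_{d,n}(Q)]=\sum_e\prod_{k}\prod_{j\in I}\LL^{(\beta^k_j-e^k_j)e^{>k}_j}\gb{\beta^k_j}{e^k_j}_\LL.$$
\end{corollary}

\begin{proof} Consider the forests whose paths of length $k-1$ have dimension vector $e^k$ for all $k$. Once the shorter paths are chosen, $T\cup\partial T$ has $\beta^k_j$ paths of length $k-1$ ending in $j$, and any $e^k_j$ of them can be assigned to $T$. Summing over this choice, the pairs in $D(T)$ formed by two such paths give the Gaussian binomial coefficient. Each of the $\beta^k_j-e^k_j$ remaining paths also forms a pair with each of the $e^{>k}_j$ longer paths of $T$ ending in $j$.
\end{proof}

This proves Theorem \ref{main1}(1). It also proves Theorem \ref{main2}(1), since a chain of type $(1,\ldots,1)$ ending in a tree $T$ is the same as an increasing numbering $f$ of $T$.

\section{Description of irreducible components}\label{components}

In this section we assume that every vertex on an oriented cycle carries a loop.\\[1ex]
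A word for $d$ is a sequence $w=(i_1,\ldots,i_s)$ of vertices in the support of $d$, in which a vertex $i$ occurs $d_i$ times if it carries a loop, and once otherwise. We put $v_k=1$ if $i_k$ carries a loop, and $v_k=d_{i_k}$ otherwise. We identify $w$ with the type $e=(v_k\epsilon_{i_k})_k$, and define
$$C_w=\pi_w(Z_w),\qquad r_k=c_{i_k}(e^{<k})=n_{i_k}+\sum_{l<k}(a_{i_li_k}-\delta_{i_li_k})v_l.$$
Two distinct vertices are adjacent if there is an arrow between them, in either direction. Let $\prec$ be the partial order on positions generated by the relations $k\prec l$ for $k<l$ with $a_{i_ki_l}>0$.

\begin{definition} The word $w$ is admissible if $r_k\geq v_k$ for all $k$. It is saturated if $k<l$ and $a_{i_li_k}>0$ imply $k\prec l$. Two words are equivalent if they are related by exchanges of consecutive letters which are distinct and not adjacent.
\end{definition}

By the construction in Proposition \ref{tower}, $Z_w$ is non-empty exactly if $w$ is admissible.

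\begin{theorem}\label{thmcomp} The map $w\mapsto C_w$ induces a bijection from the equivalence classes of saturated admissible words to the irreducible components of $\pH_{d,n}(Q)$. For every admissible $w$, the map $Z_w\rightarrow C_w$ is a resolution, and $\dim C_w=\sum_kv_k(r_k-v_k)$.
\end{theorem}

\begin{proof} If $i$ carries a loop, decompose $V_i$ into lines $V_{i,1},\ldots,V_{i,d_i}$. We call these lines, and the non-zero $V_i$ at the other vertices, pieces. A word is the same as a total order on the pieces in which $V_{i,t}$ precedes $V_{i,t+1}$. It determines a standard descending flag, whose stabilizer $B\subset G$ does not depend on the word. Let $R_w\subset R_d$ be the space of representations mapping each piece into the sum of the later ones, and put
$$Y_w=G\times^BR_w,\qquad\cN_w=G\cdot R_w.$$
Then $Y_w\rightarrow\cN_w$ is projective, $\cN_w$ is closed and irreducible, and
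$$Z_w=(Y_w\times F)_\st/G,\qquad C_w=(\cN_w\times F)_\st/G.$$
The $\cN_w$ cover $\cN_d$. Indeed, order the strongly connected components of $Q$ so that all arrows between them point forward. Any representation is filtered by its restrictions to these components, and a vertex without loops is a component by itself. For a nilpotent representation, refining the other steps to composition series gives a flag whose type is a word.\\[1ex]
Let $M\in R_w$ have all permitted matrix entries non-zero. A loop at $i$ then acts as a regular nilpotent operator, whose only invariant subspaces are the $\bigoplus_{t\geq t_0}V_{i,t}$. So a flag of subrepresentations of $M$ whose type is a word $w'$ has to be the standard flag of $w'$. For $w'=w$, this shows that $Y_w\rightarrow\cN_w$ is birational, which gives the last sentence of the theorem. In general it shows that $\cN_w\subset\cN_{w'}$ if and only if $R_w\subset R_{w'}$. The latter holds if and only if the total order $w'$ on the pieces refines the order $\prec$ of $w$.\\[1ex]
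In particular, $\cN_w=\cN_{w'}$ exactly if any two pieces at adjacent vertices are ordered in the same way by both words, that is, if the words are equivalent. If $w$ is saturated, any two such pieces are comparable for $\prec$, so $\cN_w$ is maximal. If not, choose $k<l$ with $a_{i_li_k}>0$ and $k\not\prec l$. Some total order $w'$ refining $\prec$ puts the $l$-th piece before the $k$-th. It is a word, since the pieces at each vertex form a chain for $\prec$, and $R_w\subsetneq R_{w'}$.\\[1ex]
Thus the components of $\cN_d$ correspond to the classes of saturated words. The components of the open subset $(\cN_d\times F)_\st$ of $\cN_d\times F$ correspond to the admissible ones among them, and the theorem follows on dividing by the connected group $G$.
\end{proof}

\section{Smallness}\label{small}

A proper birational map $X\rightarrow C$ of irreducible varieties is small if, for all $r>0$, the points with fibre of dimension $r$ form a subset of codimension greater than $2r$. This holds as soon as the complement of the diagonal in $X\times_CX$ has dimension less than $\dim C$. If moreover $X$ is a rational homology manifold, then ${\rm IH}^*(C)\simeq H^*(X)$. For this fact, and for the fact that the cone of nilpotent matrices is a rational homology manifold, see \cite{BM}.\\[1ex]
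Let $w$ be a word as in Section \ref{components}, and let $i$ carry exactly one loop. A run at $i$ is a maximal set $\rho$ of positions of the letter $i$ such that no letter adjacent to $i$ stands between two of them. The number $r_k$ has the same value $r_\rho$ for all $k\in\rho$.

\begin{theorem}\label{thmih} Suppose that every vertex on an oriented cycle carries a loop, and let $w$ be admissible. Then
$$\sum_p\dim{\rm IH}^p(C_w)q^{p/2}=\prod_{k\, :\, a_{i_ki_k}\not=1}\gb{r_k}{v_k}_q\cdot\prod_{\rho\ {\rm run}}\gb{r_\rho+|\rho|-1}{|\rho|}_q.$$
If no run has more than one element, the resolution $Z_w\rightarrow C_w$ is small.
\end{theorem}

\begin{proof} Passing to an equivalent word changes neither side of the formula, and induces an isomorphism of the varieties $Z_w$ over $C_w$. We can therefore assume that all runs are intervals.\\[1ex]
The $G$-orbits in $G/B\times G/B$ are indexed by the permutations $\sigma$ of the positions with $i_{\sigma k}=i_k$ for all $k$. Call $(k,l)$ an inversion if $k<l$ and $\sigma k>\sigma l$. The orbit of $\sigma$ has dimension $\dim G/B$ plus the number of inversions with $i_k=i_l$. The part of $Y_w\times_{\cN_w}Y_w$ over it is a vector bundle with fibre $R_w\cap\sigma^{-1}R_w$. This part thus has dimension $\dim Y_w-\Delta(\sigma)$, where
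$$\Delta(\sigma)=\sum_{(k,l)\ {\rm inversion}}(a_{i_ki_l}-\delta_{i_ki_l})v_kv_l.$$
All summands are non-negative, because only vertices with loops are repeated in $w$.\\[1ex]
Suppose that $\Delta(\sigma)=0$. Then $\sigma$ fixes all positions $k$ with $a_{i_ki_k}\not=1$. For $i\not=j$, there are as many inversions with letters $(i,j)$ as with letters $(j,i)$, since $\sigma$ preserves the number of pairs consisting of a letter $i$ and a later letter $j$. If $i$ and $j$ are adjacent, one of these two numbers of inversions vanishes, and hence both do. For $i_k=i$, the positions $k$ and $\sigma k$ are then preceded by equally many letters $j$. We conclude that $\Delta(\sigma)=0$ only if $\sigma$ permutes positions within runs.\\[1ex]
Merge the pieces of each run, and let $B'\supset B$ be the stabilizer of the resulting coarser flag. The closed subset $R'=B'\cdot R_w$ consists of the representations mapping each merged piece into the sum of the later ones, except that the loop may have an arbitrary nilpotent diagonal block on each run. It is the product of a vector space and of cones of nilpotent matrices. Put $Y'=G\times^{B'}R'$. Then
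$$Z'=(Y'\times F)_\st/G$$
is a projective rational homology manifold, and $\pi_w$ factors into birational maps $Z_w\rightarrow Z'\rightarrow C_w$. The complement of the diagonal in $Y'\times_{\cN_w}Y'$ is covered by the images of the parts with $\Delta(\sigma)>0$, so it has dimension less than $\dim\cN_w$. This inequality persists on multiplying by $F$, restricting to stable points and dividing by $G$. Hence $Z'\rightarrow C_w$ is small, and ${\rm IH}^*(C_w)\simeq H^*(Z')$. If no run has more than one element, then $Z'=Z_w$.\\[1ex]
The cohomology of a projective rational homology manifold is pure. By Katz's theorem \cite[Appendix]{HRV}, if a scheme over $\mathbb{Z}$ has $h(q)$ points over every finite field $\mathbb{F}_q$, for a polynomial $h$, then its complex fibre has $E$-polynomial $h(uv)$. So it suffices to show that the right hand side of the formula counts the $\mathbb{F}_q$-points of $Z'$. These are flags of open subrepresentations of $P$ as in $Z_w$, except that a run $\rho$ at $i$ gives a single step, with an arbitrary nilpotent quotient of dimension vector $|\rho|\epsilon_i$. Lemma \ref{rank} holds over any field, and gives the factors for the steps which are not runs.\\[1ex]
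Consider the step of a run $\rho$ at $i$, starting from $U$. Let $x$ be the loop at $i$, let $K_0\subset U_i$ be the sum of the images of the other arrows ending in $i$, and put $K=\sum_{t\geq 0}K_0x^t$ and $A=U_i/K$. We have to count the submodules of colength $|\rho|$ of the $\mathbb{F}_q[x]$-module $A/Ax^{|\rho|}$. If $ux\in K=K_0+Kx$, comparing the last arrows of paths gives $u\in K$. So $x$ is injective on $A$, and $A/Ax=(U/JU)_i$ has dimension $r=r_\rho$. It follows that $A/Ax^{|\rho|}$ is free of rank $r$ over $\mathbb{F}_q[x]/(x^{|\rho|})$. By the Hermite normal form for submodules of $\mathbb{F}_q[[x]]^r$, the number in question is
$$\sum_{t_1+\ldots+t_r=|\rho|}q^{t_2+2t_3+\ldots+(r-1)t_r}=\gb{r+|\rho|-1}{|\rho|}_q,$$
as required.
\end{proof}

To show that two loops are necessary, we use a standard obstruction.

\begin{lemma}\label{nosmall} A singular normal variety which is a surface, or is locally factorial, has no small resolution.
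\end{lemma}

\begin{proof} For a small resolution, the union of the fibres of positive dimension has codimension at least two. Outside of it, the map is an open immersion by Zariski's main theorem. For a surface, this union is empty by the definition of smallness. Over a locally factorial variety, the exceptional locus has pure codimension one \cite[21.12.12]{EGA}, so it is again empty. The resolution would thus be an isomorphism.
\end{proof}

\begin{proposition}\label{converse} Let $Q$ be any quiver having a vertex $i$ which lies on an oriented cycle and carries at most one loop. Then some $\pH_{d,d}(Q)$ has an irreducible component without a small resolution.
\end{proposition}

\begin{proof} For $n=d$, every representation is part of a stable point. If $i$ carries one loop, take $d=2\epsilon_i$. Then $\cN_d$ is the cone of nilpotent $2\times2$-matrices, so $\pH_{d,d}(Q)$ is a singular normal surface, and Lemma \ref{nosmall} applies.\\[1ex]
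If $i$ carries no loop, choose a shortest oriented cycle
$$i\rightarrow j_1\rightarrow\ldots\rightarrow j_r\rightarrow i$$
through $i$. Put $a=a_{j_ri}$, $b=a_{ij_1}$, $p=ab+a+3$ and $d=p\epsilon_i+\sum_k\epsilon_{j_k}$. By minimality, each arrow between these vertices is either parallel to an arrow of the cycle, or is a backward arrow $j_l\rightarrow j_k$ with $l\geq k$. In a representation, the arrows into $i$ form a map $X:\CC^a\rightarrow\CC^p$, and the arrows out of $i$ form a map $Y:\CC^p\rightarrow\CC^b$.\\[1ex]
Let $O\subset R_d$ be the open set where, for each $k<r$, some arrow $j_k\rightarrow j_{k+1}$ is non-zero. A point of $O$ is nilpotent if and only if all backward arrows vanish and $YX=0$. Indeed, if these conditions fail, some oriented cycle has non-zero trace; if they hold, every long path contains a backward arrow or a subpath $j_r\rightarrow i\rightarrow j_1$, and acts by zero. So $O\cap\cN_d$ is the product of a smooth irreducible variety and
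$$\mathcal{K}=\{(X,Y)\, :\, YX=0\}.$$
The $ab$ equations of $\mathcal{K}$ have independent differentials wherever $X$ is injective. The locus where $X$ is not injective has codimension $p-a+1=ab+4$ in the space of all pairs. Hence these equations define a complete intersection which is regular in codimension three, and in particular normal. As a cone it is connected, thus irreducible. It is singular at the origin, because the equations are quadratic.\\[1ex]
It follows that $((O\cap\cN_d)\times F)_\st/G$ is an irreducible open subset of $\pH_{d,d}(Q)$ which is singular, a local complete intersection, and regular in codimension three. By Grothendieck's theorem \cite[XI, 3.14]{SGA}, the last two properties imply local factoriality. Its closure is an irreducible component, and has no small resolution by Lemma \ref{nosmall}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(3)] Under (a) there are no runs, so (b) follows from Theorems \ref{thmcomp} and \ref{thmih}. Proposition \ref{converse} shows that (b) implies (a), and (c) contains (b). By Theorem \ref{local}, it remains to see that (a) passes from $Q$ to $Q'$.\\[1ex]
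The support of a simple representation $S_k$ is strongly connected. If all its vertices carry at least two loops, then $\langle d^k,d^k\rangle<0$, so $k$ carries at least two loops in $Q'$. Otherwise, the support is a single vertex $i$ lying on no oriented cycle, and $k$ carries no loop. An arrow between distinct vertices of $Q'$ requires an arrow of $Q$ between the corresponding supports, in the same direction. An oriented cycle through $k$ would therefore yield one through $i$, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corfree}] Here $Q'$ has $\delta_{kl}+(m-1)d_kd_l$ arrows from $k$ to $l$, and $n'_k=nd_k$. So all words are saturated, no two are equivalent, and there are no runs. The numbers $r_t$ are the positive integers displayed in the corollary. Now apply Theorems \ref{thmpaving}, \ref{thmcomp} and \ref{thmih}.
\end{proof}

\section{Fibres of the resolution}\label{fibres}

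We return to the $m$-loop quiver and $n=1$, so that $c(j)=(m-1)j+1$. The fibre of $\pi$ over $U$ is the variety $\Fl(M)$ of composition series $M=M_0\supset\ldots\supset M_d=0$ of $M=P/U$. We say that $M$ branches at $k$ if it has more than one submodule of codimension $k$. Since $M$ is cyclic and nilpotent, this requires $2\leq k\leq d-1$.

\begin{lemma}\label{two} We have $\dim H^*(\Fl(M))=2$ if and only if $M$ branches at exactly one $k$. In this case $M_{k-1}/M_{k+1}$ is semisimple, and $\Fl(M)$ is the projective line of its one-dimensional subspaces.
\end{lemma}

\begin{proof} Any two composition series are connected by a sequence of moves which change a single member. This follows by induction on $d$: if $M_1\not=M_1'$, pass through series containing $M_1\cap M_1'$. If $M$ branches at $k$, some move changes the $k$-th member, and then $M_{k-1}/M_{k+1}$ is semisimple. Varying $M_k$ gives a projective line $\ell_k\subset\Fl(M)$, on which the line bundle $\det(M/M_j)$ has degree $\delta_{jk}$. Lines for different $k$ are therefore independent in $H_2(\Fl(M))$. So the total Betti number is at least three if $M$ branches more than once. If $M$ branches only at $k$, then $\Fl(M)=\ell_k$. If it does not branch, $\Fl(M)$ is a point.
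\end{proof}

Let $\Sigma\subset\pH^{(m)}(\CC^d)$ be the constructible subset over which the fibre of $\pi$ has total Betti number two.

\begin{proposition}\label{sigma} Let $m\geq 2$ and $d\geq 4$. With $y=\LL^{m-1}$ and $\nu=\binom{d-1}{2}$, we have
$$[\Sigma]=y^{\nu-2}\cdot[m]_\LL^{d-3}\cdot\gb{m}{2}_\LL\cdot\big((d-2)y-(d-3)\big).$$
\end{proposition}

\begin{proof} Let $\Sigma_k$ be the locus where $M$ branches only at $k$. By Lemma \ref{two}, this holds if and only if the radical series of $M$ has the form
$$M_0\supset\ldots\supset M_{k-1}\supset M_{k+1}\supset\ldots\supset M_d,$$
with $M_j$ of codimension $j$, and every $M_k$ strictly between $M_{k+1}$ and $M_{k-1}$ satisfies $JM_k=M_{k+1}$. The last condition is empty for $k=d-1$. For $k\leq d-2$ it says that $JM_k\not\subset M_{k+2}$ for all these $M_k$. Equivalently, the bilinear map
\begin{equation}\label{pairing}
(M_{k-1}/M_{k+1})\times\CC^m\rightarrow M_{k+1}/M_{k+2}\simeq\CC
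\end{equation}
given by the arrows has rank two.\\[1ex]
We choose the preimages $U_j\subset P$ of the $M_j$ successively, starting from $U_0=P$ and $U_1=JP$. A flag with semisimple subquotients is the radical flag of its last member if and only if $JU^-+U^+=U^\circ$ for any three consecutive members $U^-\supset U^\circ\supset U^+$, as one sees by descending induction. Let $U^\circ$ have codimension $j$. Then $U^+$ is given by a quotient of the space $U^\circ/JU^\circ$, of dimension $(m-1)j+1$, onto which the subspace
$$JU^-/JU^\circ\simeq(U^-/U^\circ)\otimes\CC^m$$
surjects. By Lemma \ref{rank}, these spaces form a vector bundle and a subbundle, so each choice is a Zariski locally trivial fibration. There are three kinds of steps.
\begin{itemize}
\item For $1\leq j\leq d-1$ with $j\not=k-1,k,k+1$, the subspace has dimension $m$ and the quotient has dimension one. The fibre has motive $y^{j-1}[m]_\LL$.
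\item For $j=k-1$, the subspace has dimension $m$ and the quotient has dimension two. The fibre has motive $y^{2(k-2)}\gb{m}{2}_\LL$.
\item For $j=k+1\leq d-1$, we choose a linear form, up to scalars, whose restriction (\ref{pairing}) to the $2m$-dimensional subspace has rank two. The fibre has motive
$$\LL^{(m-1)(k-1)-1}\cdot\frac{(\LL^m-1)(\LL^m-\LL)}{\LL-1}=y^{k-1}(y-1)[m]_\LL.$$
\end{itemize}
The variety of these flags maps bijectively to $\Sigma_k$, and so has the same motive. Using $\sum_{j=1}^{d-1}(j-1)=\nu$, we find
$$[\Sigma_k]=y^{\nu-2}\cdot[m]_\LL^{d-3}\cdot\gb{m}{2}_\LL\cdot\left\{\begin{array}{ll}y-1&\mbox{if }2\leq k\leq d-2,\\ y&\mbox{if }k=d-1.\end{array}\right.$$
Summation over $k$ gives the result.
\end{proof}

For example, $[\Sigma]=2\LL^3+\LL^2-\LL$ for $m=2$ and $d=4$.

\begin{proof}[Proof of Theorem \ref{main2}(2)] Under the conjecture, the total Betti number of the fibre over any point of the cell $T$ is the number of increasing numberings of $T$. For any affine paving along whose cells this Betti number is constant, $\Sigma$ is a union of cells, so its $E$-polynomial has non-negative coefficients. For $m\geq 2$ and $d\geq 4$, however, its lowest coefficient is $-(d-3)$ by Proposition \ref{sigma}. This proves the negative statements.\\[1ex]
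In the remaining cases we use the pavings of Theorem \ref{thmpaving}. If $m=1$ or $d\leq 2$, all fibres are points and each tree has one increasing numbering. Let $d=3$ and $U\in S_T$. If $T$ contains a path of length two, it has one increasing numbering. Moreover $J^2P\not\subset U$, so $U_2=U+J^2P$ is forced, and the fibre is a point. Otherwise $T$ consists of the root and two arrows $\alpha<\beta$, and $J^2P\subset U$. The fibre is then the projective line of one-dimensional subspaces of $\langle b_\alpha,b_\beta\rangle$. The cells of the two numberings meet it in the point $\langle b_\beta\rangle$ and in the affine line of all $\langle b_\alpha+\lambda b_\beta\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(3)] We need cyclic nilpotent modules $M$ such that $\Fl(M)$ has odd cohomology. We can increase $m$ by letting the new arrows act by zero. We can increase $d$ by adjoining a new generator, which the first arrow maps to the old one and the others map to zero. The old module is the unique maximal submodule of the new one, so $\Fl(M)$ does not change. It thus suffices to treat $(m,d)=(2,13)$ and $(m,d)=(3,7)$.\\[1ex]
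In the first case take
$$M=\CC[x_1,x_2]/(K+(x_1,x_2)^5),$$
for a general two-dimensional space $K$ of quartic forms. Its graded pieces $M^0,\ldots,M^4$ have dimensions $1,2,3,4,3$. Let $E$ be the variety of graded submodules with dimensions $0,0,1,2,2$. Such a submodule is spanned by a quadratic form $g$, by $x_1g$ and $x_2g$, and by the kernel of a linear form $\lambda\in(M^4)^*=K^\perp$. The only condition is that $g$ lies in the kernel of the bilinear form $(g,g')\mapsto\lambda(gg')$ on $M^2$.\\[1ex]
In the space $\PP^4$ of all linear forms on quartics, the degenerate $\lambda$ form a cubic hypersurface, given by a Hankel determinant. The points of rank one form the rational normal curve. At a point of rank two with kernel $\CC g$, the differential of the determinant is a non-zero multiple of $\mu\mapsto\mu(g^2)$, so the hypersurface is smooth there. By Bertini's theorem, the general plane $\PP(K^\perp)$ meets it in a smooth cubic curve consisting of points of rank two. The projective variety $E$ maps bijectively to this curve, and thus $H^1(E)\not=0$.\\[1ex]
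In the second case, let $M$ have graded pieces of dimensions $1,3,3$. The three arrows map the generator to a basis of $M^1$, and act by general maps $A_1,A_2,A_3:M^1\rightarrow M^2$. The variety $E$ of graded submodules with dimensions $0,1,2$ consists of the pairs $(\CC g,\ker\lambda)$ with $\lambda(A_kg)=0$ for all $k$. It maps bijectively to the smooth cubic curve defined by the determinant of a general $3\times 3$-matrix of linear forms in $\lambda$. Again $H^1(E)\not=0$.\\[1ex]
In both cases the grading defines an action of $\CC^*$ on $X=\Fl(M)$. Its fixed points are the series of graded submodules, and the graded dimensions of their members are locally constant. Consider the graded series which pass through some $M'\in E$ and refine the degree filtrations of $M'$ and of $M/M'$. They are characterized by their graded dimensions, so they form an open and closed subset of $X^{\CC^*}$. Such a series is given by $M'$ and arbitrary complete flags in the graded pieces of $M'$ and $M/M'$. This subset is therefore an iterated projective bundle over $E$, and $H^1(X^{\CC^*})\not=0$.\\[1ex]
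If $X$ had no odd cohomology, the same would hold for $H^*_{\CC^*}(X)$, by the spectral sequence of the Borel construction. By the localization theorem \cite[Section 6]{GKM}, the restriction
$$H^*_{\CC^*}(X)\rightarrow H^*(X^{\CC^*})\otimes\QQ[u]$$
becomes an isomorphism on inverting the class $u$ of degree two. This contradicts $H^1(X^{\CC^*})\not=0$.
\end{proof}

Since $\pi$ is small, the cohomology of its fibres is the local intersection cohomology of $\pH^{(m)}(\CC^d)$. The latter can thus be non-zero in odd degrees, although the global intersection cohomology is even.\\[1ex]
Two questions are left open. We have not determined the least $d$ for which some fibre of $\pi$ has no affine paving. We also have no closed formula for the intersection cohomology of the components of $\pH_{d,n}(Q)$ when an oriented cycle passes through a vertex without loops.

\begin{thebibliography}{99}
\bibitem{BHT} E. Babson, B. Huisgen-Zimmermann, R. Thomas, \emph{Generic representation theory of quivers with relations}, J. Algebra 322 (2009), 1877--1918.
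\bibitem{BM} W. Borho, R. MacPherson, \emph{Partial resolutions of nilpotent varieties}, Ast\'erisque 101--102 (1983), 23--74.
\bibitem{Bo} T. Bozec, \emph{Quivers with loops and perverse sheaves}, Math. Ann. 362 (2015), 773--797.
\bibitem{ER} J. Engel, M. Reineke, \emph{Smooth models of quiver moduli}, Math. Z. 262 (2009), 817--848.
\bibitem{FM} H. Franzen, S. Mozgovoy, \emph{Tautological bases of CoHA modules}, arXiv:2111.10114.
\bibitem{GH} K. R. Goodearl, B. Huisgen-Zimmermann, \emph{Closures in varieties of representations and irreducible components}, arXiv:1801.09168.
\bibitem{GKM} M. Goresky, R. Kottwitz, R. MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. 131 (1998), 25--83.
\bibitem{GR} L. G\"osmann, M. Reineke, \emph{Motives of nullcones of quiver representations}, arXiv:2502.02353.
\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES 32 (1967).
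\bibitem{SGA} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.
\bibitem{HRV} T. Hausel, F. Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, with an appendix by N. M. Katz, Invent. Math. 174 (2008), 555--624.
\bibitem{LS} L. Le Bruyn, G. Seelinger, \emph{Fibers of generic Brauer-Severi schemes}, J. Algebra 214 (1999), 222--234.
\bibitem{Lu} G. Lusztig, \emph{Tight monomials in quantized enveloping algebras}, Israel Math. Conf. Proc. 7 (1993), 117--132.
\bibitem{R05} M. Reineke, \emph{Cohomology of noncommutative Hilbert schemes}, Algebr. Represent. Theory 8 (2005), 541--561.
\bibitem{R25} M. Reineke, \emph{Punctual noncommutative Hilbert schemes}, arXiv:2510.25940.
\end{thebibliography}

\end{document}
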